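\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,times}
\usepackage{enumerate}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\title{Bounded homeomorphism groups in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed connected $3$-manifold. We prove that $\Homeo_0(M)$ is quasi-isometric to a point if and only if $\pi_1(M)$ is finite. This settles a question of Mann and Rosendal in dimension three. The main step is to show that isotopic links in a spherical $3$-manifold are related by a uniformly bounded number of moves, each supported in a ball of a fixed cover.
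\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which closed $3$-manifolds have a homeomorphism group with trivial large scale geometry. For a closed manifold $M$, Mann and Rosendal \cite{MR} showed that the identity component $\Homeo_0(M)$ has a canonical quasi-isometry type. It is represented by \emph{fragmentation length}: fix a finite cover of $M$ by open balls, and count the factors needed to write a given element as a product of homeomorphisms supported in members of the cover. The group is quasi-isometric to a point, or has \emph{property (OB)}, exactly when this length is bounded.

They also proved that spheres have this property, as had been shown by other means in \cite{Ros09} and \cite{CF}, and that $\Homeo_0(M)$ contains a coarsely embedded copy of $C([0,1])$ when $\dim M>1$ and $\pi_1(M)$ is infinite. They asked whether a manifold with finite fundamental group can fail to have property (OB). For surfaces, an answer follows from B\"oke's recent quasimorphisms on $\Homeo_0(\mathbb{RP}^2)$ \cite{Boke}. Beyond surfaces the problem remains as recorded in \cite[\S 8]{Ros26}, where the case of finite fundamental group is listed as open.
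\bigskip

\noindent\textbf{Boundedness in dimension three.}
We give a complete answer for closed $3$-manifolds.

\begin{thm}\label{main}
Let $M$ be a closed connected $3$-manifold. Then $\Homeo_0(M)$ has property (OB) if and only if $\pi_1(M)$ is finite.
\end{thm}

The theorem applies, for example, to the Poincar\'e homology sphere and to all prism manifolds. It should be distinguished from the result of Burago, Ivanov and Polterovich \cite{BIP} that, on any closed $3$-manifold, every element of $\Diff_0(M)$ is a product of boundedly many diffeomorphisms supported in balls. There the balls depend on the diffeomorphism, whereas here they are fixed in advance.

Call an abstract group \emph{strongly bounded} if all its isometric actions have bounded orbits. Combining Theorem~\ref{main} with \cite{Boke} and a theorem of Vlamis \cite{Vlamis} completes the picture in low dimensions.

\begin{cor}\label{low}
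For a closed connected manifold $M$ of dimension $1$, $2$ or $3$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Homeo_0(M)$ has property (OB).
\item $\Homeo_0(M)$ is strongly bounded.
\item $M$ is $S^1$, $S^2$, or a $3$-manifold with finite fundamental group.
\end{enumerate}
\end{cor}

We do not treat dimensions above three.
\bigskip

\noindent\textbf{Isotopies of links.}
Theorem~\ref{main} will be deduced from the following statement, in which the bound depends on neither the links nor their number of components.

\begin{thm}\label{links}
Let $M$ be a closed connected $3$-manifold with finite fundamental group, with a fixed finite cover by open balls. There is a number $N$ such that any tame link can be carried to any isotopic tame link by a homeomorphism of fragmentation length at most $N$.
\end{thm}

\noindent\textbf{Method.}
The homotopy-theoretic model for these results is the theorem of Calder and Siegel \cite{CS} that homotopies into a manifold with finite fundamental group can be given uniformly short tracks. For surfaces, Militon \cite{Militon} estimates fragmentation length by displacement in the universal cover. In dimension three the difficulty is that the tracks are linked with one another.

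We encode an isotopy as a periodic timetable of finger moves. The basic tool, Lemma~\ref{bypass}, has the shape of Steinberg's commutator relation. It lets fingers bypass a junction, simultaneously in every period, at bounded total cost. When one route is pulled across another, new routes appear that switch between the two. As in Morse's exchange argument \cite{Morse}, these need be no longer than the longer of their parents. The result is a branching process of shortening, in the spirit of Bing's shrinking \cite{Bing}. We make it succeed by using the conjugate points of the round sphere, so Perelman's elliptization theorem \cite{MT} is an essential input. The constants we obtain are not explicit.

\section{Preliminaries}

\subsection{The word norm}
From now on $M$ is a closed connected Riemannian $3$-manifold and $G=\Homeo_0(M)$. Links, balls, bands and isotopies are tame, and are put in general position without comment.

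By \cite[\S 2]{MR}, there is $\eps_0>0$ such that the word length $\norm{\cdot}$ with respect to
$$V=\{f\in G\mid f \text{ moves every point by less than }\eps_0\}$$
is comparable to the fragmentation length of any finite cover by open balls. Thus $G$ has property (OB) exactly when $\norm\cdot$ is bounded. Since a closed ball can be shrunk by an element of $G$, the homeomorphisms supported in any fixed ball have bounded norm. For isotopic links put
$$d(L,L')=\min\{\norm f\mid f\in G,\ f(L)=L'\}.$$
Theorem~\ref{links} says that $d$ is bounded when $\pi_1(M)$ is finite.

\subsection{Reduction to links}

\begin{prop}\label{reduction}
If $d$ is bounded, then so is $\norm\cdot$.
\end{prop}

\begin{proof}
A homeomorphism supported in a ball can be approximated by a diffeomorphism supported in a ball \cite{Moise,Munkres}, and this lies in $\Diff_0(M)$ \cite{Cerf}. So $\Diff_0(M)$ is dense in $G$. It is a simple group \cite{Banyaga}, and all conjugation-invariant norms on it are bounded \cite[Main Theorem (iii)]{BIP}. Hence, for any fixed $\psi\neq\mathrm{id}$, every element of $\Diff_0(M)$ is a product of boundedly many conjugates of $\psi^{\pm1}$. It suffices to bound $\norm{g\psi g^{-1}}$ independently of $g$.

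Let $\psi$ be the time-one map of a vertical vector field supported inside a coordinate cube. Given $g$, take a fine partition of unity $\chi_1,\dots,\chi_4$ on the base of the cube, each $\chi_i$ being supported in a disjoint union of tiny squares. Then $\psi=\psi_1\cdots\psi_4$, where $\psi_i$ flows for time $\chi_i$ and is supported in disjoint thin vertical boxes.

The axes of these boxes lie on an unlink. So an element $h$ of bounded norm carries their images under $g$ into a fixed open ball $B$ of diameter less than $\eps_0$. If the boxes are thin enough, squeezing them towards their axes gives $s\in V$ that carries the support of $g\psi_ig^{-1}$ into $h^{-1}(B)$. The conjugate of $g\psi_ig^{-1}$ by $hs$ then lies in $V$, and $\norm{g\psi_ig^{-1}}\leq 2\norm h+3$.
\end{proof}

\subsection{Clear balls}\label{clear}
Let $Y\cong D^2\times[0,1]$ be a ball whose boundary meets a link only in its top and bottom. We call $Y$ \emph{clear} over its bottom if, for some such product structure, the height has no local minimum on the link in the interior of $Y$. Any $Y$ can be made clear by pushing the minima through the bottom along descending fingers.

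In a clear ball the link consists, in suitable coordinates, of vertical arcs and unknotted caps standing on the bottom. After removing a neighbourhood of the top and of vertical arcs joining the caps to the top, what remains of $Y$ and the link is a product. So finitely many arcs or thin bands can be pushed out of $Y$ through the bottom by an isotopy that preserves the link. An end attached to the link slides along it, and an end on the top leaves a monotone strip behind.

\section{Networks and their rates}

\subsection{Networks}
A \emph{network} $\N$ in $M$ consists of finitely many disjoint closed balls, the \emph{cells}; finitely many disjoint directed $1$-handles $D^2\times[0,1]$ attached to them, the \emph{tubes}; and a linear order on the set of \emph{events}. Each tube $e$ has two events, its departure $e^-$ and its arrival $e^+$, and $e^-<e^+$. A \emph{chain} is a sequence of tubes in which each arrives at the cell from which the next later departs.

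Let $L$ be a link inside the cells and tubes that crosses the tubes monotonically. A \emph{period} of $\N$ changes $L$ by running through the events in order, as follows.
\begin{itemize}
\item At $e^-$, choose any finite family of disjoint bands, each meeting the link in just one of its ends. Each starts in the initial cell of $e$, stays there until it enters $e$, and runs monotonically to the middle of $e$. Push the link across the bands, forming fingers.
\item At $e^+$, prolong these fingers monotonically until they just enter the terminal cell.
\item Between events, apply any isotopies supported in the interiors of cells.
\end{itemize}
Let $\rate(\N)$ be the infimum of the numbers $a$ for which there is a constant $C$ such that $d(L,L')\leq ak+C$ whenever $L'$ arises from $L$ in $k$ periods. It is unchanged by an isotopy of $M$.

\begin{lemma}[Reordering]\label{reorder}
Let $\N'$ differ from $\N$ only in the order of events. Suppose that, whenever an arrival at a cell precedes a departure from that cell in $\N$, it also does so in $\N'$. Then $\rate(\N)\leq\rate(\N')$.
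\end{lemma}

\begin{proof}
Pass from one order to the other by transposing adjacent inverted pairs. A departure is an isotopy in a cell, followed by a move supported in the tube and an arbitrarily thin collar of its attaching disc. So it can be postponed past any event except its own arrival. In the same way an arrival can be advanced past any event except its own departure. Finally, an arrival at one cell commutes with a departure from another.
\end{proof}

\begin{lemma}[Folding]\label{fold}
Suppose that, after an isotopy of $M$, each cell of $\N$ lies in a cell of $\N'$, and each tube of $\N$ either lies in a cell of $\N'$ or runs monotonically along a directed path of tubes of $\N'$, no tube of $\N'$ being used twice. Suppose the two orders can be merged so that the events on the path of each tube $e$ occur, in their natural order, between $e^-$ and $e^+$. Then $\rate(\N)\leq\rate(\N')$.
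\end{lemma}

\begin{proof}
Advance the fingers in $e$ in stages, at the events of its path. No other move touches $e$ in the meantime, and the stages inside cells of $\N'$ are permitted isotopies. So a period of $\N$ is a period of $\N'$.
\end{proof}

\subsection{Bypassing a cell}

\begin{lemma}\label{bypass}
Let $e_1$ end and $e_2$ begin at a cell $Z$, neither being a loop, and suppose $e_1^+$ is immediately followed by $e_2^-$. Let $\gamma\subseteq\partial Z$ be an arc joining their attaching discs and missing all others. Form $\N'$ by interchanging $e_1^+$ and $e_2^-$ and adding a tube, the \emph{bypass}, that runs beside $e_1$, $\gamma$ and $e_2$, departs with $e_1$ and arrives with $e_2$. Then $\rate(\N)\leq\rate(\N')$.
\end{lemma}

\begin{proof}
Write $Z=F\times[-1,1]$, with $F$ a disc. Let $O=F\times[0,1]$, and cut the lower half by a vertical wall into balls $I$ and $K$. Arrange that $e_1$ is attached to $I$, $e_2$ to the top of $O$, and all other tubes to $K$, and that $\gamma$ misses $K$. Regard $I,K,O$ as cells and the three walls between them as very short tubes. Replace the events $e_1^+,e_2^-$ by
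\begin{equation}\label{events}
e_1^+,\quad (I\to O),\quad (K\to O),\quad e_2^-,\quad (I\to K),
\end{equation}
where each wall stands for its departure and its arrival.

We claim that any sequence of periods of $\N$ can be imitated in this refined network, in such a way that the two links always differ by a homeomorphism supported in $Z$. Such homeomorphisms have bounded norm, so the refined network has rate at least $\rate(\N)$.

Except during the events \eqref{events}, we keep $O$ clear over $F\times\{0\}$ and $I$ clear over the wall $I\cap K$. To achieve this initially, push the link into $K$, leaving only monotone arcs in $I$ and $O$. Isotopies in $Z$ are absorbed into the homeomorphism. Arrivals, and events at other cells, are copied. For a departure from $Z$ other than $e_2^-$, make the bands thin and push them out of $O$ and then out of $I$, as in \S\ref{clear}. They become bands in $K$.

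Now consider $e_2^-$. Push its bands down until they meet $O$ only in monotone strips leading to $e_2$. Choose coordinates on $O$ in which these strips are vertical, and so is the link below height $3/4$. Put any twisting of the bands into the strips, so that the rest of each band projects to $F$ by a generic immersion.

We now change heights while keeping the projection. Each band is to rise vertically from its base into $O$, and then to climb steadily, between heights $1/4$ and $1/2$ and above all previous bands, until it joins its strip. This spoils the crossings at which a band passed under a strand of the link in $I\cup K$, or under an earlier stretch of a band. Restore each such crossing by raising that strand, or the two edges of that stretch, to height $2/3$ with vertical fingers. The link obtained by pushing across the bands has the same diagram as before, so it has changed only by an isotopy of $Z$.

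Its only local minima in $O$ lie on the edges of bands, one at the foot of each finger raised from such an edge. The raised fingers are pierced by later bands, but the bands themselves are pierced by nothing. So we may push each minimum down inside its band until it leaves $O$, slitting the band lengthwise. Now $O$ is clear.

Moreover, the new link arises from the link before $e_2^-$ by permitted moves. First, fingers are pushed from $I$ and $K$ into $O$. They are then grown inside $O$ in the order of climbing, each raised finger being completed before the band that passes through it. Lastly, the strips depart along $e_2$. To finish, make $I$ clear by pushing fingers from $I$ into $K$. This proves the claim.

By Lemma~\ref{reorder}, we may move $e_1^+$ and the two departures from $I$ to just after $e_1^-$, and the two arrivals at $O$ and $e_2^-$ to just before $e_2^+$. What remains of \eqref{events} is the departure of $K\to O$ followed by the arrival of $I\to K$. By Lemma~\ref{fold}, we may absorb $e_1\cup I$ into the initial cell of $e_1$, and $O\cup e_2$ into the terminal cell of $e_2$. The tubes $I\to K$, $K\to O$ and $I\to O$ become $e_1$, $e_2$ and the bypass.
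\end{proof}

\section{Shortening networks in spherical manifolds}

In this section $M=S^3/\Gamma$ has its round metric. Our goal is the following uniform bound.

\begin{prop}\label{uniform}
There is a constant $a_0$, depending only on $M$, such that $\rate(\N)\leq a_0$ for every network $\N$ in $M$.
\end{prop}

\subsection{Chord networks}
Fix a finite $\Gamma$-invariant family of great $2$-spheres that cuts $S^3$ into small convex polyhedra. We require the union of the polyhedra at any vertex to embed in $M$ and to have diameter less than $\eps_0/10$. Let $X\subseteq M$ be the image of the union of the spheres. We call its closed $2$-cells \emph{faces} and its closed $1$-cells \emph{rails}. The space of directions of $X$ at a vertex is a union of great circles in $S^2$. Any two of these meet, so in its path metric this space has diameter at most $\pi$.

Let $o,o'$ be interior points of two different faces, to be specified in \S\ref{weights}. A \emph{chord} is a directed geodesic segment in a specified face $A$ that joins two distinct points of $\partial A$, or $o$ to $\partial A$, or $\partial A$ to $o'$. It may run along a rail. A \emph{path} is a sequence of chords placed end to end, and the junctions are its \emph{corners}.

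Thicken the $1$-skeleton of $X$ to a handlebody, with a ball over each vertex and a meridian disc over every other point. Attach to it a slab $A\times[0,2]$ for each face $A$. A \emph{chord network} is a network of the following form.
\begin{itemize}
\item Its cells are the balls or slightly thickened discs over finitely many points of the $1$-skeleton, called \emph{sites}, together with neighbourhoods of $\{o\}\times[1,2]$ and $\{o'\}\times[1,2]$.
\item Each tube follows a chord inside a level $A\times\{z\}$ of its own, where $z>1$ if the chord involves $o$ or $o'$, and $z<1$ otherwise.
\item The tubes are \emph{initial}, \emph{main} or \emph{final}, and all events of one kind precede those of the next. Main tubes follow their chords forwards, the others backwards.
\end{itemize}

Let $\lambda(x)$ and $\lambda'(x)$ be the distances in $X$ from $x$ to $o$ and $o'$. The \emph{level} of a chord network is the maximum of $\lambda(x)+\text{length}+\lambda'(y)$ over chains of main tubes from $x$ to $y$. Its \emph{excess} is the least $E\geq0$ such that a chain from $x$ to $y$ has length at most $\lambda(x)-\lambda(y)+E$ if it consists of initial tubes, and at most $\lambda'(y)-\lambda'(x)+E$ if it consists of final tubes.

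\begin{lemma}\label{chords}
The rate of any network is at most that of a chord network having only main tubes. The rate of a chord network of level at most $\ell$ and excess at most $1$ is bounded in terms of $\ell$ and $X$.
\end{lemma}

\begin{proof}
By general position, any network can be isotoped into the handlebody, with its cells in the vertex balls and its tubes crossing the handles in parallel lines. Push each crossing into a level of its own in an adjacent slab, and apply Lemma~\ref{fold}.

For the second statement, every chain has length at most $\ell_1=\ell+2\diam X+2$. Let each tube depart at the time given by the length of the longest chain it continues, and take its own length to arrive. By Lemma~\ref{reorder}, we may order the events by time. Cut $[0,\ell_1]$ into intervals of length at most $\eps_0/10$.

Each event is realized by a homeomorphism supported in a tube and one cell. During one interval, a point can therefore only move along a chain of length at most $\eps_0/10$ and along parts of two further tubes. If the thickening is thin, the events of one interval give an element of $V$. So one period changes a link by distance at most $10\ell_1/\eps_0+1$.
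\end{proof}

\subsection{Descent}
Let $\Sigma$ be a finite set of sites containing all vertices. In this subsection, chords have their ends in $\Sigma\cup\{o,o'\}$. A \emph{weight} is a function $W(c,t)\geq|c|$, the time needed to traverse the chord $c$ when starting at time $t$. We require $t+W(c,t)$ to be strictly increasing in $t$, and $W$ to be independent of $t$ for $t\geq\pi$. Every path from $o$, started at time $0$, then has a \emph{duration}. We say that $W$ has \emph{error} at most $\eta$ if each site $x$ can be reached from $o$ in time $\lambda(x)+\eta$, and $o'$ can be reached from $x$, at any starting time, in time $\lambda'(x)+\eta$.

We use two moves on paths. In both, chords that degenerate are dropped.
\begin{itemize}
\item A \emph{slide} moves a corner that is not a vertex to an adjacent site on its rail.
\item A \emph{detour} replaces a corner at a vertex $w$ by corners at the sites next to $w$ on distinct rails $\rho_1,\dots,\rho_k$. Here $\rho_1$ lies in the face of the incoming chord, $\rho_k$ lies in that of the outgoing chord, and consecutive rails share a face.
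\end{itemize}
A path from $o$ to $o'$ is \emph{stuck} if neither move reduces its duration.

Order the paths from $o$ by duration, breaking ties lexicographically. Each path has finitely many predecessors, and $r\prec r'$ implies $rc\prec r'c$ whenever these are defined. The \emph{completion} of a path is the least path to $o'$ that begins with it. A chain of main tubes starting at $x$ \emph{determines} a path: take the least path to $x$, follow the chain, and complete. The \emph{energy} of a chord network is the greatest duration of a path so determined. It is at least the level. Put $\ell_0=\pi+2\diam X+2$.

\begin{lemma}\label{descent}
Let $\N$ be a chord network with sites in $\Sigma$, and let $W$ have error at most $\eta\leq1$. Without decreasing the rate or increasing the energy, and while increasing the excess by at most $\eta$, we can arrange that the energy is at most $\ell_0$ or is the duration of a stuck path.
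\end{lemma}

\begin{proof}
Let $p$ be the greatest path determined by a chain, and suppose that $p$ has duration above $\ell_0$ and is not stuck. We modify $\N$ so that all determined paths precede $p$. This can be repeated only finitely often.

For a main tube $e$, let $r(e)$ be the greatest path consisting of a least path and a possibly empty chain of main tubes that $e$ continues. Give $e^-$ the \emph{date} $r(e)$ and $e^+$ the date $r(e)e$. Order the main events by date, with arrivals first in case of a tie. Lemma~\ref{reorder} permits this, and now:
\begin{itemize}
\item[$(*)$] no arrival has a later date than a departure that follows it at the same cell, and the completion of every date is at most $p$.
\end{itemize}

Write $p=rc_1c_2r'$, where a move at the corner $y$ between $c_1$ and $c_2$ replaces $c_1c_2$ by a quicker path $q$. Let $E_1$ be the set of tubes arriving at date $rc_1$, and $E_2$ the set of tubes departing along $c_2$ at that date. By applying Lemma~\ref{bypass} to every pair in $E_1\times E_2$, we put the departures of $E_2$ before the arrivals of $E_1$.

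Each time, choose $\gamma$ on the side of the cell $y$ towards which the slide moves, or along the route of the detour. The bypass can then be isotoped to follow $q$ without meeting the network: in the slabs it stays in levels of its own, and along the rails it passes no site. By Lemma~\ref{fold} we replace it with main tubes along the chords of $q$, dated by the corresponding initial segments of $rq$. These dates fit within the time taken by the bypass, since $rq\prec rc_1c_2$.

We must also treat chains that begin or end at $y$. Suppose $rc_1$ is the least path to $y$. Then no main tube now arrives at $y$ before the tubes of $E_2$ depart, so their departures can be moved ahead of all other main events. Isotope each of them so that it runs backwards along $c_1$, touches the cell at the start of $c_1$, and returns to continue as a bypass. Replace the backward part by a new initial tube, scheduled after the existing ones, and the rest by main tubes along $q$ as before.

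Suppose instead that $p$ is the completion of $rc_1$. By $(*)$, no main tube now leaves $y$ after the tubes of $E_1$ arrive. Symmetrically, replace each tube of $E_1$ by main tubes along $q$, followed by a final tube that runs backwards along $c_2$ and is scheduled before the existing final tubes. These two cases exclude each other, as the duration of $p$ exceeds $\ell_0$.

Property $(*)$ survives, because the new dates are initial segments of $rqr'\prec p$. So every determined path is at most $p$, and a chain can determine $p$ only if all its dates are initial segments of $p$. Such a chain contains no new tube. The corner $y$ cannot be interior to it or be one of its ends, as we have removed these possibilities. Nor can $y$ be interior to the least path before it or the least continuation after it, since no move improves those. Hence all determined paths precede $p$.

It remains to estimate the excess. Every initial tube created during the process runs backwards along the last chord of a least path. So the length of a chain of them from $x$ to $y$ is at most the difference of the least durations from $o$ to $x$ and to $y$, which is at most $\lambda(x)-\lambda(y)+\eta$. The final tubes are handled in the same way, since the chords they reverse are traversed after time $\pi$.
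\end{proof}

\subsection{Choice of weights}\label{weights}
A sequence of faces, each sharing a specified rail with the next, can be \emph{unfolded} onto $S^2$ by laying each face on the far side of that rail from its predecessor. A face may follow itself, in which case it is reflected. A \emph{geodesic} is a path with no corner at a vertex that unfolds to an arc of a great circle. A path is \emph{straight} at a vertex if some unfolding makes it straight there. Equivalently, its two directions are joined by a walk of length $\pi$ in the space of directions, where a walk may turn back at a rail.

Only countably many unfoldings begin with the face of $o$ in a fixed position. So we can choose $o$, and then $o'$, to satisfy the following condition.
\begin{itemize}
\item[(G)] A great circle through $o$ and an unfolded vertex $w$ contains no unfolded vertex other than $\pm w$, and no unfolded copy of $o'$.
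\end{itemize}
In particular, neither $o$ nor $-o$ lies on an unfolded rail or is an unfolded copy of $o'$.

A \emph{broken geodesic} is a path from $o$ to $o'$ made of geodesic pieces that meet at vertices. After merging consecutive chords along a rail, the number of chords in a piece is bounded in terms of its length. That length is determined by the unfolded endpoints, up to sign and multiples of $2\pi$. So the lengths of broken geodesics form a closed discrete set.

Fix $\ell\geq\ell_0+1$, and choose $0<\eps<1$ so that no length other than $\ell$ lies in $[\ell-\eps,\ell+2\eps]$. Let $\B$ be the compact, possibly empty, set of broken geodesics of length $\ell$. Only finitely many first pieces occur in $\B$, since none ends at $\pm o$. By a \emph{timed chord} we mean a chord together with its starting time.

The first pieces shorter than $\pi$ end at vertices. List their last timed chords as $(c_1,t_1),\dots,(c_J,t_J)$, and call these \emph{marked}. The chord $c_j$ reaches a vertex $w_j$ from a direction $v_j$, which by (G) is not that of a rail. Each marked pair is isolated among the timed chords of members of $\B$. Otherwise it would be a limit of timed chords of later pieces. The great circle through $o$ and $w_j$ would then contain an unfolded vertex at a distance in $(0,\pi)$ from $w_j$, contrary to (G).

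Next consider the first pieces longer than $\pi$, together with the finitely many ways of prolonging a shorter first piece straight through its last vertex until time $\pi$ has passed. On each of these, the point $z$ reached at time $\pi$ unfolds to $-o$ and is interior to a chord. Call the resulting timed chords \emph{focal}. For $c$ near a focal chord, let $\xi(c)$ be the distance from $z$ to the great circle containing $c$, counted positively when that circle passes to the left of $z$.

For each marked or focal timed chord, choose a smooth bump function of $(c,t)$ that equals $1$ near it. Take the supports small, disjoint and contained in $\{t<\pi\}$. They are to contain no degenerate chord, no chord along a rail, and no other timed chord of a first piece or prolongation. The supports of the marked bumps $\beta_1,\dots,\beta_J$ are also to contain no other timed chord of a member of $\B$. For small $0<\kappa\leq\delta$, set
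$$
W_0(c,t)=|c|+\delta\sum_{i=1}^J i\,\beta_i(c,t)+\kappa\sum_{\beta\text{ focal}}\beta(c,t)\,\bigl(1-|\xi(c)|\bigr).
$$
The first sum separates durations according to the marked chord. The second puts a concave kink at the conjugate point of $o$.

A last term will keep paths from sticking at one chosen vertex. Fix $j\in\{1,\dots,J\}$, or $j=0$ if $J=0$, and a small $R>0$. For a rail $\rho$ at a vertex $w$, let $\varphi(\rho)$ be its distance from $v_j$ in the space of directions if $w=w_j$, and let $\varphi(\rho)=0$ otherwise. In the first case $0<\varphi(\rho)<\pi$, by (G).

Consider a chord from $x$ to $y$ in a face $A$, where $x\in\rho$ is at distance $0<|x|\leq\sqrt R$ from $w$. Let $\rho'$ be the other rail of $A$ at $w$, and put $\theta=\varphi(\rho)+\angle xwy$. Define $\omega\in[0,1]$ as follows.
\begin{itemize}
\item If $y\in\rho$, then $\omega=0$.
\item If $y$ is interior to $\rho'$, then $\omega=0$ if $\theta=\varphi(\rho')$, in which case we call the chord \emph{ascending}, and $\omega=1$ if not.
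\item Otherwise $\omega=\min\{1,\max\{\theta-\pi,0\}/\sqrt R\}$.
\end{itemize}
The \emph{toll} of the chord is $\omega\,\tau(|x|)$, where $\tau$ interpolates linearly between $\tau(0)=0$, $\tau(R)=3R$ and $\tau(\sqrt R)=0$. Other chords have no toll. Let $W$ be $W_0$ plus the toll.

The set of sites $\Sigma$ is subject to the following conditions. On a rail $\rho$ at $w$, the site next to $w$ is at distance $R^2/\sin\varphi(\rho)$ if $w=w_j$, and at distance $R^2$ otherwise. We call these sites \emph{innermost}. All other gaps between sites are at most $R^3$, and the points at distance $R$ from vertices are sites. A shortest path in $X$ has boundedly many chords. Moving its corners to nearby sites shows that the error of $W$ is $O(\delta)+o(1)$ as $R\to0$.

\subsection{Stuck paths}
Below, ``nearly'' means up to an error that tends to zero with the local Lipschitz constant of $W_0(c,t)-|c|$ at the timed chords concerned. In particular, there is no error where that function is locally constant.

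\begin{lemma}\label{limit}
Fix $j$ and small $\delta,\kappa$. Any sequence of stuck paths of duration at most $\ell+2$, with $R\to0$, has a subsequence that converges corner by corner to a path $p$, once consecutive chords along a rail are merged. The number of chords is bounded independently of $\delta$ and $\kappa$, and the durations converge to the $W_0$-duration of $p$. Moreover:
\begin{enumerate}[(i)]
\item at each corner that is not a vertex, $p$ is nearly geodesic;
\item if $p$ arrives at $w_j$ along $c_j$, it is nearly straight there.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a quantity \emph{small} if it is bounded by an error of the above kind plus a term tending to zero with $R$. Let $x$ be a corner of a stuck path that is not a vertex, and let $w$ be the nearer end of its rail. Let $\alpha^-(x)$ and $\alpha^+(x)$ be the angles between the direction of the rail away from $w$ and the directions of travel before and after $x$. Call $x$ \emph{plain} if $|x|>R$ or the chord leaving $x$ has no toll.

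Sliding $x$ by $s\leq R^3$ changes the length by $\pm s(\cos\alpha^--\cos\alpha^+)+O(Rs)$, because chords not along the rail have length at least a constant times $R^2$. In any slide by $s$, including a slide into $w$, the bump terms change by a small multiple of $s$, and the toll on the arriving chord rises by at most $O(\sqrt R\,s)$. The same bound holds for the departing chord if $x$ is plain. This has three consequences.
\begin{enumerate}[(a)]
\item If $|x|\leq R$, the chord leaving $x$ has $\omega<1$. Otherwise sliding $x$ towards $w$ would save $3s$ in toll and add at most $2s$ in length.
\item If $x$ is plain, then $\alpha^+-\alpha^-$ is small, except that at an innermost corner it is only bounded below by a small quantity.
\item If $x$ is innermost and the previous corner is $w$, then $\alpha^+$ is small. If $x$ is innermost and the next corner is $w$, then $\pi-\alpha^-$ is small. Otherwise the slide into $w$ would save a definite multiple of $R^2$.
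\end{enumerate}

\emph{The number of chords.} Fix a small $\eta>0$. A \emph{visit} is a maximal string of consecutive corners within $\eta$ of a vertex $w$. By (a), all its corners but the last are plain or equal to $w$. A chord within a visit either runs along a rail or \emph{changes rail}. In the second case, $\alpha$ drops from one end of the chord to the other by the angle of the face at $w$, up to $O(\eta^2)$. Together with (b) and (c), this gives:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item After the corner $w$, or after a corner that is not innermost and has small $\alpha^-$, the path follows a rail outwards for the rest of the visit. In reversed time: before $w$, or before a plain corner that is not innermost and has small $\pi-\alpha^+$, the path has come inwards along a rail, and it entered the visit nearly parallel to that rail.
\end{enumerate}

Before the first corner that is innermost or equal to $w$, there are boundedly many changes of rail, since $\alpha$ keeps dropping. After $w$ there are none. After an innermost corner, the changes of rail that start within $R$ of $w$ are ascending by (a), and so are boundedly many. To get from distance $O(R^2)$ to beyond $R$ with boundedly many changes of rail, the path must reach some corner that is not innermost and has small $\alpha^-$. By (d), it then changes rail no more. Thus each visit has boundedly many changes of rail, and those after an innermost corner are all ascending.

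By (b) and (c), consecutive chords along a rail have the same direction unless they meet at a vertex, so they can be merged. Every other chord not within a visit has length bounded below, and so does the portion of the path between two visits. Hence the number of merged chords is bounded and the total toll is $O(R)$. This gives the convergent subsequence, and (i) follows from (b).

\emph{Proof of} (ii). Write $w=w_j$, and consider the corners of the merged paths that converge to this passage through $w$. Since $v_j$ is not the direction of a rail, the path does not enter nearly parallel to a rail.

Suppose $w$ is one of these corners. By (d) it is the first. Let the next unmerged chord go from $w$ to $y$ in a face $A$. The space of directions has diameter at most $\pi$, so there is a rail $\rho$ of $A$ at $w$ with $\theta=\varphi(\rho)+\angle(\rho,y)\leq\pi$. If $y$ lies on a rail at $w$, take $\rho$ to be that rail. Make the detour along a shortest route from $v_j$ to $\rho$. Its chords have no toll, and its corners unfold, up to $o(R^2)$, onto a line parallel to $c_j$ at distance $R^2$. With $\varphi=\varphi(\rho)$, the length therefore changes by
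$$
-R^2\,\frac{\cos\varphi+\cos(\theta-\varphi)}{\sin\varphi}+o(R^2).
$$
As the path is stuck, $\pi-\theta$ is small. In particular $y$ lies on no rail at $w$, so its direction converges to that in which $p$ leaves $w$. Thus $p$ is nearly straight.

Suppose $w$ is not one of these corners. If the last of them is not plain, its outgoing chord has $0<\omega<1$. Then $\pi<\theta<\pi+\sqrt R$, and $p$ is straight. So assume all are plain, and let $\Theta$ be the length of the walk that the passage traces in the space of directions. Adding up the changes in $\alpha$ gives
$$\Theta=\pi+\sum\bigl(\alpha^+-\alpha^-\bigr)+o(1).$$
By (b), $\Theta-\pi$ is bounded below by a small quantity, and it is small if no corner is innermost.

If some corner is innermost, all earlier corners are within $R$ of $w$. Otherwise the argument above, in reversed time, would show that the path entered nearly parallel to a rail. So every change of rail in the passage is ascending. Also $\varphi$ of the first rail is its angle with $v_j$. Hence $\Theta=\varphi(\rho)+\alpha^+(x)+o(1)$, where $x$ is the last corner and $\rho$ its rail. If $|x|\leq R$, then the chord leaving $x$ has $\omega=0$, and $\Theta\leq\pi+o(1)$. If $|x|>R$, then $\alpha^+(x)$ is small by (d) and (b). In both cases $\Theta-\pi$ is small.
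\end{proof}

\begin{lemma}\label{durations}
There are arbitrarily small $\delta$ and $\kappa$ with the following property. For each $j$ and all sufficiently small $R$, any stuck path with duration in $[\ell-\eps,\ell+2\eps]$ has duration within $\delta/3$ of $\ell+i\delta$ for some $i\in\{1,\dots,J\}$ with $i\neq j$.
\end{lemma}

\begin{proof}
It suffices to prove this, with $\delta/4$ in place of $\delta/3$, for the limits $p$ of Lemma~\ref{limit} whose durations lie in this interval. By (i), as $\delta,\kappa\to0$ these accumulate only on $\B$. So we can fix an arbitrarily small $\delta$ such that, for all $\kappa\leq\delta$, each $\beta_i$ is locally constant at every timed chord of every such $p$.

Now let $\kappa\to0$. Again the paths $p$ accumulate only on $\B$. If they converge to $b\in\B$, their durations converge to $\ell+i\delta$, where $i$ is the index of the marked chord of $b$, or $i=0$ if there is none. We must exclude $i=0$ and $i=j$.

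If $i=0$, the first piece of $b$ is longer than $\pi$. If $i=j\geq1$, then $p$ is a geodesic until it comes near $w_j$. It either misses $w_j$, or arrives there along $c_j$. By (i) in the first case and (ii) in the second, $b$ is straight at $w_j$, and so it follows one of our prolongations.

In all cases $b$ has a focal chord. Let $c$, from $x$ to $y$, be the nearby chord of $p$. All bump terms are locally constant on the earlier chords of $p$. By Lemma~\ref{limit}, $p$ therefore unfolds exactly onto a great circle through $o$ as far as $x$.

Pass to a subsequence of the stuck paths approximating $p$ on which $\xi$ has constant sign at this chord. By symmetry, suppose $\xi\geq0$. Since $-|\xi|\leq-\xi$, no slide improves these paths when $-|\xi|$ is replaced by $-\xi$. So at each end of $c$ that is not a vertex, the derivative of $\text{length}-\kappa\xi$ along the rail vanishes. The point $z=-o$ lies between the two ends, so moving either end to the left increases $\xi$. It follows that $p$ turns strictly to the right at each such end.

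If $x$ is not a vertex, this is already a contradiction. The great circle along which $p$ arrives at $x$ passes through $-o$. After turning right, $p$ passes to the right of $-o$, so $\xi(c)<0$.

If $x$ is a vertex, then $x=w_j$, and $y$ is not a vertex by (G). After turning at $y$, the path $p$ is a geodesic until it next meets a vertex or ends at $o'$, since no bump term is present after time $\pi$. Along a subsequence of values of $\kappa$, this part of $p$ has a fixed unfolding. Its endpoint then lies on the limiting great circle, which passes through $o$ and $w_j$. By (G) the endpoint is $\pm w_j$. But the only great circle through $y$ and $\pm w_j$ is the one containing $c$. So $p$ does not turn at $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
Let $\ell$ and $\eps$ be as in \S\ref{weights}. We claim that a chord network of level less than $\ell+\eps$ can be replaced by one of level less than $\ell-\eps$, without decreasing the rate and with an arbitrarily small increase of the excess.

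Take small $\delta$ and $\kappa$ from Lemma~\ref{durations}. Apply Lemma~\ref{descent} with the weights for $j=J,J-1,\dots,1$ in turn, or once with $j=0$ if $J=0$. Each time, choose $R$ so small that the existing sites other than vertices are farther than $\sqrt R$ from all vertices, and include them in $\Sigma$. No old chord then has a toll, so the change of weight does not raise the energy. Initially the energy is less than $\ell+2\eps$, provided $\delta$ and $R$ are small.

By Lemma~\ref{durations} and descending induction, after step $j$ the energy is either less than $\ell-\eps$ or within $\delta/3$ of $\ell+i\delta$ for some $1\leq i<j$. At the end it is less than $\ell-\eps$, and so is the level. The excess has grown by at most the sum of the errors of the weights, which is as small as we wish. This proves the claim.

Given any network, use Lemma~\ref{chords} to pass to a chord network of excess $0$ and some level $\ell_2$. Cover $[\ell_0+1,\ell_2]$ by finitely many of the intervals $(\ell-\eps,\ell+\eps)$. Applying the claim at most once for each, we reach level less than $\ell_0+1$ and excess at most $1$. The second part of Lemma~\ref{chords} now bounds the rate.
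\end{proof}

\section{From isotopies to networks}

\subsection{Rounds of finger moves}
Fix a triangulation of $M=S^3/\Gamma$ whose closed vertex stars are balls of diameter less than $\eps_0/2$. Let $\mathcal P\subseteq V$ be the group of homeomorphisms preserving every simplex. We consider links that miss the edges and are transverse to the triangles, up to the action of $\mathcal P$.

A \emph{round} is the following operation. Choose finitely many disjoint arcs, each running inside a tetrahedron from the link to an interior point of a triangle or an edge. Then push a thin finger along each arc, just across that triangle or edge.

\begin{lemma}\label{zigzag}
If $s$ is supported in the open star of a vertex $v$, then $L$ and $s(L)$ are joined by a bounded number of rounds and inverse rounds.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree in the $1$-skeleton of the boundary of the star, and let $Y$ be the cone from $v$ over it. We first move both links off $Y$.

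All intersections of a link with a triangle $vab$ can be pushed across the edge $vb$. To do so, bring them near $vb$ using $\mathcal P$, push a finger across $vb$ beside each, and cancel the resulting pairs of intersections with $vab$ by an inverse round. New intersections appear only on the other triangles at $vb$. Do this for each edge $ab$ of the tree, working outwards from the root, with $b$ the end farther from the root. Afterwards both links miss $Y$.

The open star minus $Y$ is a ball $U$, made of tetrahedra glued along a dual tree. The star embeds in the complement of $Y$ by a map that is the identity outside a small neighbourhood of $Y$. So the two links still differ by a homeomorphism supported in $U$.

Root the dual tree at a tetrahedron $\sigma$. Treat the other tetrahedra from the leaves inwards, regarding the face towards $\sigma$ as the bottom. One round makes such a tetrahedron clear, and one inverse round removes its caps, leaving a braid. Working inwards again, use $\mathcal P$ to make the two links coincide in every tetrahedron except $\sigma$. Each of these tetrahedra is now a collar on which the link is a product. Absorbing the collars identifies $U$ with the interior of $\sigma$. Hence the two links differ by a homeomorphism supported in $\sigma$, which lies in $\mathcal P$.
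\end{proof}

\begin{lemma}\label{sublinear}
There is a constant $a_1$ with the following property. For every $m\geq1$ there is $C_m$ such that $d(L,L')\leq a_1n/m+C_m$ whenever $L'$ arises from $L$ in $n$ rounds.
\end{lemma}

\begin{proof}
Up to one element of $\mathcal P$ at the end, the rounds can be performed one after another, along arcs in general position and with ever thinner fingers.

We first eliminate fingers that cross an edge. The tip of such a finger is a meridian of the edge. Follow it by a much smaller meridian in the opposite direction, joined to it by a radial stem inside a tetrahedron. The two meridians bound a band that goes once around the edge without meeting it. So the modified finger can be produced by boundedly many rounds across triangles. The stems and small meridians can be chosen to miss all later fingers, and at the end one element of $V$ removes them all. Thus, after multiplying $n$ by a constant, we may assume that only triangles are crossed.

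Let $\N_m$ have a cell inside each tetrahedron, and $m$ tubes through each triangle in each direction. Order the events so that all first tubes depart and then arrive, then all second tubes, and so on. Apply an element of $\mathcal P$ that moves each crossing of a triangle by a finger into the tube with the right direction whose number agrees modulo $m$ with that of its round. Choose it also to move the crossings of $L$ into tubes and to squeeze the whole process into $\N_m$. The process becomes $\lceil n/m\rceil$ periods of $\N_m$. By Proposition~\ref{uniform}, $\rate(\N_m)\leq a_0$ for every $m$, and the lemma follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{links}]
By Perelman's theorem \cite{MT}, we may take $M=S^3/\Gamma$. Let $L$ and $L'$ be isotopic, and put $n=d(L,L')$. A homeomorphism of norm $n$ taking $L$ to $L'$ is a product of $O(n)$ homeomorphisms supported in open vertex stars. Approximate these by piecewise linear ones in general position \cite{Moise}. After changing $L$ and $L'$ by elements of $V$, Lemma~\ref{zigzag} joins them by $O(n)$ rounds and inverse rounds.

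Two rounds applied to the same link can be performed along disjoint arcs, and then they commute. So an inverse round followed by a round can be replaced by a round followed by an inverse round. It follows that some link $L''$ arises from each of $L$ and $L'$ in $O(n)$ rounds. By Lemma~\ref{sublinear},
$$n\leq a_2n/m+C'_m$$
for every $m$, where $a_2$ is independent of $m$, and neither constant depends on the links. Taking $m>2a_2$ gives $n\leq2C'_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\pi_1(M)$ is finite, combine Theorem~\ref{links} and Proposition~\ref{reduction}. If it is infinite, $\Homeo_0(M)$ contains a coarsely embedded copy of $C([0,1])$ by \cite[Theorem 2]{MR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{low}]
The equivalence of (1) and (3) follows from Theorem~\ref{main} and \cite[Theorem 2]{MR}, except when $M=\mathbb{RP}^2$. In that case the group has a nonzero homogeneous quasimorphism \cite[Theorem 1.1]{Boke}. Every homeomorphism supported in a disc is a commutator, so the quasimorphism is bounded by a multiple of fragmentation length, which is therefore unbounded.

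Clearly (2) implies (1). Conversely, Vlamis \cite[Theorem 4.5 and its proof]{Vlamis} shows that a small identity neighbourhood in $\Homeo_0(M)$ has bounded orbits in every isometric action, continuous or not. Under (1), a power of this neighbourhood is the whole group.
\end{proof}

The round metric entered through the diameter of the spaces of directions and through the conjugate point of $o$. It would be interesting to know whether it can be avoided.

\begin{quest}
Can Theorem~\ref{links} be deduced from the finiteness of $\pi_1(M)$ without using geometrization?
\end{quest}

\end{document}
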